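\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\vfi}{\varphi}

\title[Attractors without periodic orbits]
{Asymptotically sectional-hyperbolic attractors without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed three-manifold we construct a $C^\infty$ vector field with a
transitive asymptotically sectional-hyperbolic attractor that has no periodic
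orbit, zero entropy and no physical measure. We also prove that asymptotically
sectional-hyperbolic sets are entropy-expansive in every dimension, and that
kinematic and rescaling expansiveness can fail when the central dimension is at
least three. This answers a conjecture of Araujo and Salgado.
\end{abstract}

\maketitle

\section{Introduction}

A nontrivial hyperbolic attractor of a smooth flow has dense periodic orbits,
positive entropy and a physical measure, and it is expansive. These properties
survive in the presence of singularities if expansion of vectors is replaced by
uniform expansion of area along a central bundle. This is the singular
hyperbolicity of Morales, Pacifico and Pujals \cite{MPP}, called sectional
hyperbolicity in higher dimensions \cite{MM}. See \cite{BM} for periodic
orbits, \cite{APPV} for physical measures, \cite{PYY} for entropy and
\cite{APPV,PYYZ} for expansiveness.

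Uniform expansion of area excludes the contracting Lorenz attractors of Rovella
\cite{Ro}. Morales and San Mart\'{\i}n \cite{MSM} introduced a weaker
condition that allows area-contracting singularities. To state it, let $X_t$ be
the flow of a vector field $X$ on a closed Riemannian manifold $M$. A compact
invariant set $\Lambda$ is \emph{partially hyperbolic} if there are a
continuous invariant splitting $T_\Lambda M=E\oplus F$ and constants
$C,\kappa>0$ with
\[
 \|DX_t|_{E_x}\|\le Ce^{-\kappa t},\qquad
 \|DX_t|_{E_x}\|\,\|(DX_t|_{F_x})^{-1}\|\le Ce^{-\kappa t}
 \qquad(x\in\Lambda,\ t\ge0).
\]

\begin{definition}\label{def:ash}
A partially hyperbolic set $\Lambda$ with hyperbolic singularities and
$\dim F\ge2$ is \emph{asymptotically sectional-hyperbolic} (ASH) if there is
$\lambda>0$ such that
\begin{equation}\label{eq:ash}
 \limsup_{t\to+\infty}\frac1t\log|\det DX_t|_L|\ge\lambda
\end{equation}
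for every $x\in\Lambda$ outside the stable manifolds of the singularities and
every two-dimensional subspace $L\subset F_x$.
\end{definition}

San Mart\'{\i}n and Vivas showed that Rovella attractors give examples, and
obtained positive entropy under additional conditions \cite{SV1,SV2}. Physical
measures for ASH sets are studied in \cite{ASS,AS}. Building on the
low-dimensional theory, Araujo and Salgado conjectured that ASH attracting sets
of any codimension are entropy-expansive, kinematic expansive and rescaling
expansive, and have dense periodic orbits under mild conditions
\cite[Conjecture 2]{AS}.

Our aim is to decide which of these properties follow from
Definition~\ref{def:ash}. Entropy expansiveness does. None of the others does,
even for smooth transitive attractors. In fact, already in dimension three, an
ASH attractor may carry no invariant measure apart from those on its
singularities.

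The results are stated in Section~\ref{sec:statements}.
Section~\ref{sec:aux} gives criteria for partial hyperbolicity and for
attraction. Section~\ref{sec:itm} studies the one-dimensional map behind the
main example. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in
Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Statements of the results}\label{sec:statements}

A \emph{trapping region} is an open set $U$ with $\overline{X_t(U)}\subset U$
for $t>0$, and then $\Lambda=\bigcap_{t>0}X_t(U)$ is an \emph{attracting set}.
It is an \emph{attractor} if it is the $\omega$-limit set of one of its points.
An invariant probability $\mu$ is \emph{physical} if the time averages
$\frac1t\int_0^t\delta_{X_r(z)}\,dr$ converge to $\mu$ for all $z$ in a set of
positive volume.

\begin{maintheorem}\label{thm:A}
Every closed three-manifold carries a $C^\infty$ vector field with an ASH
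attractor $\Lambda$, containing exactly four singularities, all hyperbolic
saddles, such that:
\begin{enumerate}
\item every invariant probability on $\Lambda$ is carried by the
singularities; in particular, $\Lambda$ has no periodic orbit and has zero
topological entropy;
\item for Lebesgue almost every point of a trapping region of $\Lambda$ the
time averages do not converge; in particular, $\Lambda$ supports no physical
measure.
\end{enumerate}
\end{maintheorem}

Multiplying by a strong contraction gives examples in every dimension larger
than three.

For $x\in\Lambda$ put
$\Gamma_\delta(x)=\{y\in\Lambda: d(X_tx,X_ty)\le\delta\text{ for all }t\in\R\}$.
The flow on $\Lambda$ is
\begin{itemize}
\item \emph{entropy-expansive} \cite{Bo} if, for some $\delta>0$, all the sets
$\Gamma_\delta(x)$ have zero topological entropy;
\item \emph{kinematic expansive} \cite{Art} if for each $\varepsilon>0$ there
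is $\delta>0$ with $\Gamma_\delta(x)\subset X_{[-\varepsilon,\varepsilon]}(x)$
for all $x\in\Lambda$;
\item \emph{rescaling expansive} \cite{WW} if for each $\varepsilon>0$ there is
$\delta>0$ with the following property: whenever $x,y\in\Lambda$, $\theta$ is
continuous and increasing, and
$d(X_tx,X_{\theta(t)}y)\le\delta\|X(X_tx)\|$ for all $t$, we have
$X_{\theta(t)}y\in X_{[-\varepsilon,\varepsilon]}(X_tx)$ for all $t$.
\end{itemize}

\begin{maintheorem}\label{thm:B}
Let $\Lambda$ be a partially hyperbolic set of a $C^1$ vector field. Assume
that no ergodic measure of positive entropy on $\Lambda$ has a negative
Lyapunov exponent along $F$. Then the flow on $\Lambda$ is entropy-expansive.
In particular, every ASH set is entropy-expansive.
\end{maintheorem}

By \cite{Bo}, the metric entropy is therefore upper semicontinuous on every ASH
set, and every continuous potential has an equilibrium state.

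\begin{maintheorem}\label{thm:C}
For every $k\ge3$ there is a $C^\infty$ vector field with an ASH attractor, with
$\dim F=k$ and two hyperbolic saddles, on which the flow is neither kinematic
expansive nor rescaling expansive.
\end{maintheorem}

\subsection{Expansion on the attractor versus expansion on its basin}

Theorems~\ref{thm:B} and \ref{thm:C} decide the three expansiveness assertions
of \cite[Conjecture 2]{AS}. The mild conditions in that conjecture are left
unspecified. Theorem~\ref{thm:A} shows that smoothness, transitivity, dimension
three and saddle-type singularities do not yield even one periodic orbit. Both
of our examples have saddle connections, and we make no claim about
Kupka--Smale vector fields.

Theorem~\ref{thm:A} also conflicts with a statement in the literature. Our
attractor satisfies the hypotheses, as stated, of the theorem of \cite{AS}
entitled ``Physical measure for weak ASH attracting set'', in the case of a
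two-dimensional central bundle, but not its conclusion. That statement thus
needs a further hypothesis, and the part of \cite[Conjecture 1]{AS} that refers
to it is false. The criteria of \cite{ASS,AS} that assume expansion on a set of
positive volume are not affected. The point is that \eqref{eq:ash} concerns only
orbits inside $\Lambda$, and in our example the strong stable leaves through
$\Lambda$ fill a set of zero volume; see Remark~\ref{rem:null}.

The mechanism is as follows. The return map of the flow, modulo its stable
foliation, is a piecewise translation of an interval. An orbit passing near a
discontinuity gains area at one saddle and loses it at the next. The time this
takes is so long that, infinitely often along each orbit of the attractor, a
single passage outlasts the whole preceding history. The temporary gain then
gives \eqref{eq:ash}.

\section{Auxiliary results}\label{sec:aux}

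We obtain domination by testing it on invariant measures. This is the argument
of Araujo, Arbieto and Salgado \cite[Theorem A]{AAS}, applied here to a quotient
bundle.

\begin{lemma}\label{le:dom}
Let $E$ be a continuous invariant subbundle over a compact invariant set
$\Lambda$. Suppose that, for every ergodic measure on $\Lambda$, the Lyapunov
exponents along $E$ are negative and smaller than all exponents of the quotient
cocycle $Q_t$ on $T_\Lambda M/E$. Then $E$ has a continuous invariant complement
$F$, and $\Lambda$ is partially hyperbolic.
\end{lemma}

\begin{proof}
The families $\log\|DX_t|_E\|$ and $\log(\|DX_t|_E\|\,\|Q_t^{-1}\|)$ are
continuous and subadditive, with negative growth rate for every ergodic
measure. By the semi-uniform subadditive ergodic theorem
(\cite{SS}, \cite[Proposition 3.4]{Arb}), each is at most $C-\kappa t$ on
$\Lambda$, for some $C,\kappa>0$.

Identify $T_\Lambda M/E$ with $E^\perp$. The map $DX_\tau$ sends the graph of
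$L:E^\perp\to E$ to the graph of $(DX_\tau|_E\,L+B)Q_\tau^{-1}$, where $B$ is
its off-diagonal block. For large $\tau$ this is a contraction on continuous
sections. The graph $F$ of the unique fixed section is invariant under all
$DX_t$, since these commute with $DX_\tau$. The projection $F\to T_\Lambda M/E$
conjugates $DX_t|_F$ to $Q_t$, and it is bounded with bounded inverse. This
gives the required estimates.
\end{proof}

We also use the following standard criterion \cite[Chapter II, \S5]{Co}.

\begin{lemma}\label{le:attr}
Let $N$ be compact and let $\Lambda$ be the set of points whose backward orbit
stays in $N$. If $\Lambda$ is invariant and lies in the interior of $N$, then it
is an attracting set with a trapping region contained in $N$.
\end{lemma}

\section{An interval translation map}\label{sec:itm}

Interval translation maps were introduced by Boshernitzan and Kornfeld
\cite{BK}. The family below and its renormalization (Lemma~\ref{le:ren}) are due
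to Bruin and Troubetzkoy \cite{BT}. We choose very Liouville parameters in it.

Put $h_0=b_0=1$. For $m\ge0$ choose an integer $k_m$ and define $h_{m+1}$,
$b_{m+1}$ so that
\begin{equation}\label{eq:k}
 k_m\ge\exp(10^{b_m}),\qquad h_{m+1}=(k_m+1)h_m,\qquad
 b_{m+1}=(k_m+1)\bigl(b_m+\log(2h_{m+1})\bigr).
\end{equation}
Then $b_m\ge h_m$ and $b_m\ge\log(2h_m)$. Moreover,
\begin{equation}\label{eq:big}
 \log k_m-2b_m\ge 9^{h_m}\qquad(m\ge1).
\end{equation}
The map $(a_m)_m\mapsto\bigl(1/(k_m+a_{m+1}(1-a_{m+2}))\bigr)_m$ sends the
compact convex set $\prod_m[\frac1{k_m+1},\frac1{k_m}]$ continuously into
itself, so it has a fixed point. Setting $\ell_0=1$ and
$\ell_{m+1}=a_m\ell_m$ for this fixed point, we get
\begin{equation}\label{eq:l}
 \ell_m=k_m\ell_{m+1}+\ell_{m+2}-\ell_{m+3},\qquad
 k_m\le\frac{\ell_m}{\ell_{m+1}}\le k_m+1,\qquad \ell_m\ge\frac1{h_m}.
\end{equation}
Define a map $T_m$ of $I_m=(0,\ell_m]$ into itself by
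\[
 T_m(x)=\begin{cases}
 x-\ell_{m+1},&x\in I_m^1=(\ell_{m+1},\ell_m],\\
 x-\ell_{m+2},&x\in I_m^2=(\ell_{m+2},\ell_{m+1}],\\
 x+\ell_m-\ell_{m+2},&x\in I_m^3=(0,\ell_{m+2}].
 \end{cases}
\]
Let $T$ be the extension of $T_0$ to $\R$ that uses the first formula for $x>1$
and the third for $x\le0$. Every bounded set is mapped into $I_0$ by some
iterate of $T$. We call $x$ \emph{regular} if its forward orbit avoids the
discontinuities $\ell_1$ and $\ell_2$. Only countably many points are not
regular.

\begin{lemma}\label{le:ren}
The map $T_m$ is the first return map of $T$ to $I_m$. The sequence of branches
of $T$ used during a return is constant on each $I_m^a$. Any $h_m$ consecutive
points of an orbit in $I_0$ include a point of $I_m$. Every orbit visits each
of $I_m^1,I_m^2,I_m^3$ infinitely often.
\end{lemma}

\begin{proof}
We compute the first return of $T_m$ to $I_{m+1}$. A point
$x\in I_{m+1}^1=I_m^2$ returns in one step, to $x-\ell_{m+2}$. For
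$x\in I_m^3=I_{m+1}^2\cup I_{m+1}^3$, the next points are, by \eqref{eq:l},
\begin{equation}\label{eq:drift}
 x-\ell_{m+3}+j\ell_{m+1},\qquad j=k_m,\ k_m-1,\ \dots
\end{equation}
They lie in $I_m^1$ until the return, which occurs at $j=0$ if
$x\in I_{m+1}^2$ and at $j=1$ if $x\in I_{m+1}^3$. In all cases the return is
$T_{m+1}(x)$. It takes at most $k_m+1$ steps, and any point of $I_m$ enters
$I_{m+1}$ in at most $k_m$ steps. The first three assertions follow by
induction.

In particular, every orbit visits $I_m^3=I_{m+2}$ infinitely often. The same
then holds for $I_m^1\supset T_m(I_m^3)$, and for $I_m^2=I_{m+1}^1$.
\end{proof}

Define functions on $[0,1]$ with values in $[0,+\infty]$ by
\[
 \vfi_j(x)=-\log(x-\ell_{j+1})\ \text{ on }(\ell_{j+1},\ell_j],\qquad
 \psi_j(x)=-\log(\ell_j-x)\ \text{ on }[0,\ell_j],
\]
and by zero elsewhere. The four functions $\vfi_0,\psi_1,\vfi_1,\psi_2$ measure
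the approach to the two sides of the two discontinuities. We put
\[
 \Delta_0=\vfi_0+\psi_2,\qquad \Delta_1=\vfi_1+\psi_1,\qquad
 \Delta=\Delta_0+\Delta_1,
\]
so that $\Delta(x)=-\log\dist(x,\{\ell_1,\ell_2\})+O(1)$. For a function $g$
and $x\in I_m$, let $g^{(m)}(x)$ be the sum of $g$ over the orbit of $x$, up to
but excluding its first return to $I_m$.

\begin{lemma}\label{le:sums}
Let $m\ge1$. On $I_m$, the function $\vfi_i^{(m)}$ $(i=0,1)$ differs from
$\vfi_j$ by at most $b_m$, and $\psi_i^{(m)}$ $(i=1,2)$ differs from $\psi_j$ by
at most $b_m$. Here $j\in\{m,m+1\}$ has the parity of $i$.
\end{lemma}

\begin{proof}
Let $S_mg$ be the sum of $g$ along a return of $T_m$ to $I_{m+1}$, so that
$g^{(m+1)}=S_mg^{(m)}$. Such a return has at most $k_m+1$ points, and all but
the first lie in $I_m^1$. Hence, on $I_{m+1}$, the operator $S_m$ leaves
$\vfi_{m+1}$, $\psi_{m+1}$ and $\psi_{m+2}$ unchanged.

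In $S_m\vfi_m(x)$, the point \eqref{eq:drift} with $j=1$ occurs exactly when
$x\in I_{m+1}^2$, and it contributes $\vfi_{m+2}(x)$. In $S_m\psi_m(x)$, the
point with $j=k_m$, which equals $x+\ell_m-\ell_{m+2}$, occurs exactly when
$x\in I_{m+2}$, and it contributes $\psi_{m+2}(x)$. Every other term of either
sum lies between $0$ and $\log(2/\ell_{m+1})\le\log(2h_{m+1})$.

So $S_m\vfi_m$ and $S_m\psi_m$ differ from $\vfi_{m+2}$ and $\psi_{m+2}$,
respectively, by at most $(k_m+1)\log(2h_{m+1})$. Taking $m=0$ gives the lemma
on $I_1$. Since $S_m$ multiplies errors by at most $k_m+1$, the induction
continues by \eqref{eq:k}.
\end{proof}

We record two consequences for $m\ge1$. First,
\begin{equation}\label{eq:lower}
 \Delta^{(m)}\ge\psi_m+\psi_{m+1}-2b_m\quad\text{on }I_m.
\end{equation}
Second, on $I_m^2$ we have $\vfi_{m+1},\psi_{m+1}\ge\log k_m$, while $\vfi_m=0$
and $\psi_m\le b_m$. Let $i\in\{0,1\}$ have the parity of $m+1$, and let $g$ be
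either summand of $\Delta_i$. Then
\begin{equation}\label{eq:parity}
 g^{(m)}\ge\log k_m-b_m\quad\text{and}\quad
 \Delta_{1-i}^{(m)}\le3b_m\qquad\text{on }I_m^2.
\end{equation}

The next two lemmas describe the points of the limit set
$K=\bigcap_{n\ge0}\overline{T^n(I_0)}$ and the Lebesgue typical points,
respectively.

\begin{lemma}\label{le:deep}
Every regular $x\in K$ satisfies
\begin{equation}\label{eq:deep}
 \sum_{0\le j<2h_m}\Delta(T^jx)\ge9^{h_m}
\end{equation}
for infinitely many $m$.
\end{lemma}

\begin{proof}
We show that, for each $m\ge1$, \eqref{eq:deep} holds at $m$ or at $m+1$. The
sums are continuous at regular points, so it suffices to treat
$x\in T^{h_{m+1}}(I_0)$. Fix a past orbit of $x$ of length $h_{m+1}$, and let $y$
be the first point of $x,Tx,\dots$ in $I_m$.

If $y\in I_{m+1}$, then $\psi_{m+1}(y)\ge\log k_m$. The orbit of $x$ reaches $y$
and completes the return of $y$ before time $2h_m$. So \eqref{eq:deep} follows
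from \eqref{eq:lower} and \eqref{eq:big}.

Otherwise $y\in I_m^1$. Let $z$ be the last point of the past orbit of $x$ in
$I_{m+1}$. Its return to $I_{m+1}$ passes through $y$, so it takes more than
one step of $T_m$. Hence $z\notin I_{m+1}^1$. The point $y'=T_{m+1}z$ is the
first point of $x,Tx,\dots$ in $I_{m+1}$. If $z\in I_{m+1}^2$, then
$y'\in I_{m+2}$. If $z\in I_{m+1}^3$, then $\ell_{m+1}-y'<\ell_{m+3}$. In both
cases
\[
 \psi_{m+1}(y')+\psi_{m+2}(y')\ge-\log\ell_{m+2}\ge\log k_{m+1},
\]
and we conclude as before, with $m+1$ in place of $m$.
\end{proof}

\begin{lemma}\label{le:typical}
For Lebesgue almost every $x\in I_0$ and for both $i=0$ and $i=1$,
\[
 \liminf_{n\to\infty}
 \frac{\sum_{j<n}(1+\Delta_{1-i}(T^jx))}{\sum_{j<n}\Delta_i(T^jx)}=0 .
\]
\end{lemma}

\begin{proof}
Let $y_m$ be the first point of the orbit of $x$ in $I_m$. We have
$\Leb(T^{-j}A)\le3^j\Leb(A)$ and $\int_0^1\Delta\le4$. Therefore
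\[
 \Leb\{y_m\le\ell_mk_m^{-1/2}\}\le3^{h_m}k_m^{-1/2},\qquad
 \Leb\Bigl\{\sum_{j<h_m}(1+\Delta\circ T^j)>k_m^{1/4}\Bigr\}
 \le5\cdot3^{h_m}k_m^{-1/4}.
\]
Both bounds are summable by \eqref{eq:k}, so almost every $x$ avoids both sets
for all large $m$.

Fix such an $x$ and a large $m$ with the parity of $i$. Since
$y_m>k_m^{1/2}\ell_{m+1}$, the $T_m$-orbit of $y_m$ stays in $I_m^1$ for
$p\ge k_m^{1/4}$ steps. Each of these is one step of $T_{m-1}$ starting in
$I_{m-1}^2$. By \eqref{eq:parity}, it adds at least $\log k_{m-1}$ to the
denominator and at most $h_{m-1}+3b_{m-1}$ to the numerator. The orbit before
$y_m$ adds at most $p$ to the numerator. At the end of the $p$ steps the
quotient is thus at most $(4b_{m-1}+1)/\log k_{m-1}$, which tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{The vector field}

As for geometric Lorenz flows \cite{GW}, we join linear saddles by flow tubes.
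In a ball of $M$ take four disjoint cubes $B(p)\cong[-1,1]^3$, with coordinates
$(u,c,s)$ and centres $p=\sigma_1,\sigma_2,\rho_0,\rho_1$. Near the cubes put
\[
 X=(2u,-c,-3s)\ \text{ for }p=\sigma_1,\sigma_2,\qquad
 X=(u,-2c,-3s)\ \text{ for }p=\rho_0,\rho_1.
\]
The entry faces $\In^\pm(p)=\{c=\pm1\}$ have coordinates $(u,s)$, and the exit
faces $\Out^\pm(p)=\{u=\pm1\}$ have coordinates $(c,s)$. A point
$(u,s)\in\In^\pm(p)$ with $u\ne0$ leaves through the exit face given by the sign
of $u$, as follows:
\begin{equation}\label{eq:pass}
\begin{aligned}
 p=\sigma_i:&\quad\text{at }(\pm|u|^{1/2},\,|u|^{3/2}s),
   &&\text{after time }\tfrac12\log(1/|u|);\\
 p=\rho_i:&\quad\text{at }(\pm u^2,\,|u|^3s),
   &&\text{after time }\log(1/|u|).
\end{aligned}
\end{equation}

On each exit face take the rectangle $|s|\le3/4$, $|c|\le c_0$, where $c_0=3/4$
for $\sigma_i$ and $c_0=1/3$ for $\rho_i$. Write $\Sigma=\In^+(\sigma_1)$. Map the
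eight rectangles into entry faces by $(c,s)\mapsto(u(c),\pm s/8+d)$, with the
following data.
\[
\begin{array}{llll@{\qquad\quad}llll}
 \text{from}&\text{to}&u(c)&d&\text{from}&\text{to}&u(c)&d\\ \hline
 \Out^+(\sigma_1)&\In^+(\rho_0)&c&0&
 \Out^+(\rho_0)&\Sigma&c-\ell_1/4&1/2\\
 \Out^-(\sigma_1)&\In^+(\rho_1)&c&0&
 \Out^+(\rho_1)&\In^+(\sigma_2)&-c+(\ell_1-\ell_2)/4&0\\
 \Out^+(\sigma_2)&\In^-(\rho_1)&-c&0&
 \Out^-(\rho_1)&\Sigma&-c-\ell_1/4&0\\
 \Out^-(\sigma_2)&\In^-(\rho_0)&-c&0&
 \Out^-(\rho_0)&\Sigma&c+(1-\ell_1)/4&-1/2
\end{array}
\]
Choose each sign of $s/8$ so that the map preserves the orientations induced on
the faces by $X$ and an orientation of the ball. The images are disjoint and
lie in the interiors of the faces.

Join each rectangle $P$ to its image by an embedded tube $P\times[0,1]$
realizing the prescribed map. The tubes can be taken disjoint, outside the
cubes, and parametrized by the linear flows near their ends. Put $X=\partial_t$
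on the tubes, where $t\in[0,1]$, and extend $X$ to a $C^\infty$ field on $M$.
Let $N$ be the union of the cubes and tubes. The direction $\partial_s$ defines
a smooth line field $E$ on $N$, invariant along orbit segments in $N$.

On $\Sigma$ use the coordinate $x=\ell_1+4u$. Passing through a cube
$B(\sigma_i)$ and then a cube $B(\rho_j)$ takes a square root and then a square.
Following the table, we find three routes from $\Sigma$ back to $\Sigma$:
\[
\begin{array}{lll}
 x>\ell_1:&\sigma_1,\rho_0,&x\mapsto x-\ell_1;\\
 \ell_2<x<\ell_1:&\sigma_1,\rho_1,\sigma_2,\rho_1,&x\mapsto x-\ell_2;\\
 x<\ell_2:&\sigma_1,\rho_1,\sigma_2,\rho_0,&x\mapsto x+1-\ell_2.
\end{array}
\]
On the last two routes the orbit enters $B(\sigma_2)$ at $u=(x-\ell_2)/4$. Points
with $x=\ell_i$ converge to $\sigma_i$. So the return map, for orbits staying in
$N$, is
\begin{equation}\label{eq:ret}
 (x,s)\longmapsto\bigl(T(x),\ \theta(x)s+d(x)\bigr).
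\end{equation}
Here $|\theta|\le1/8$, and on each branch $d$ is constant and $\theta$ is
uniformly continuous. By \eqref{eq:pass}, for $x\in[0,1]$ the return time $R$ and
the time $R_i$ spent in $B(\rho_i)$ during the return satisfy
\begin{equation}\label{eq:time}
 R(x)\ge1,\qquad R(x)=\Delta(x)+O(1),\qquad R_i(x)=\tfrac12\Delta_i(x)+O(1).
\end{equation}

\subsection{The attractor}

Let $\Lambda$ be the set of points whose backward orbit stays in $N$. An orbit
segment in $N$ that avoids $\Sigma$ crosses a bounded number of tubes. So a point
of $\Lambda$ either lies on the unstable manifold of a singularity, or has a
backward orbit that crosses $\Sigma$ infinitely often. In the second case all
these crossings have $x\in I_0$ and $|s|\le5/8$.

An orbit starting on $\Sigma$ with $x\in[0,1]$ and $|s|\le5/8$ leaves the cubes
$B(\sigma_i)$ with $|c|\le1/2$ and the cubes $B(\rho_i)$ with $|c|\le1/4$, always
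with $|s|\le5/8$. It therefore stays in the interior of $N$. The unstable
separatrices of the $\sigma_i$ converge to the $\rho_j$. Those of the $\rho_j$
reach $\Sigma$, at $x=0$, $x=1$ or $x=\ell_1-\ell_2$. Thus $\Lambda$ is invariant
and lies in the interior of $N$. By Lemma~\ref{le:attr} it is attracting, with a
trapping region $U\subset N$.

\begin{lemma}\label{le:trans}
If $z\in U$ does not converge to a singularity, then $\omega(z)=\Lambda$. There
are such points $z$ in $\Lambda$. Moreover, $x(\Lambda\cap\Sigma)\subset K$.
\end{lemma}

\begin{proof}
The returns of $z$ to $\Sigma$ project to a regular $T$-orbit. By
Lemma~\ref{le:ren} this orbit visits every $I_m^2$. Since
$(\log k_m-b_m)/h_m\to\infty$, \eqref{eq:parity} shows that each of
$\vfi_0,\psi_1,\vfi_1,\psi_2$ is unbounded along it. So it accumulates on both
sides of both discontinuities. By \eqref{eq:pass} and the table, $\omega(z)$
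contains the centres of all eight exit faces. Hence it contains all the unstable
manifolds of the singularities.

Now let $q\in\Lambda\cap\Sigma$ have infinitely many past returns, with
coordinates $x_j\in I_0$ for $j\le0$. Let $j_m\le0$ be the last time with
$x_{j_m}\in I_m$, say $x_{j_m}\in I_m^a$. Since $\bigcap_mI_m=\emptyset$, we have
$j_m\to-\infty$. The $T$-orbit of $z$ visits $I_m^a$ infinitely often. After each
visit it follows the same branches as $x_{j_m}$ for $|j_m|$ steps, at distance at
most $\ell_m$. By the contraction and uniform continuity in \eqref{eq:ret}, the
resulting points of $\Sigma$ tend to $q$ as $m\to\infty$. So
$\omega(z)=\Lambda$, and this also gives $x(\Lambda\cap\Sigma)\subset K$.

Finally, one unstable separatrix reaches $\Sigma$ at $x=0$, so it suffices to
show that $0$ is regular. Otherwise, let $j$ be the first time with
$T^j(0)\in\{\ell_1,\ell_2\}$. Then $\Delta(T^jx)\to\infty$ as $x\to0^+$. By
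\eqref{eq:drift}, the return time to $I_m$ on $I_m^3$ exceeds $j$ for large $m$.
But Lemma~\ref{le:sums} shows that $\Delta^{(m)}$ is bounded near $0$, a
contradiction.
\end{proof}

\subsection{Invariant measures and asymptotic expansion}

Let $z\in\Lambda$ lie outside the stable manifolds of the singularities.
Replacing it by a point of its forward orbit, assume $z\in\Sigma$. Its coordinate
$x$ is a regular point of $K$. Let $t_n=\sum_{j<n}R(T^jx)$ be its return times.
By Lemma~\ref{le:deep} and \eqref{eq:time}, $t_n$ is not $O(2^n)$. Therefore
\begin{equation}\label{eq:double}
 t_{n+1}>2t_n\quad\text{for infinitely many }n.
\end{equation}

Suppose that an ergodic measure on $\Lambda$ is not a point mass at a
singularity. Then its typical orbits cross $\Sigma$ with positive frequency, so
$t_n/n$ has a finite positive limit along them. This contradicts
\eqref{eq:double}. Together with the variational principle, this proves
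item~(1).

At each singularity the exponent along $E$ is $-3$, and the other two exponents
are at least $-2$. By item~(1) and Lemma~\ref{le:dom}, $\Lambda$ is partially
hyperbolic, with $\dim F=2$. The Jacobian along $F$ agrees, up to a bounded
factor, with the Jacobian on $T_\Lambda M/E$.

Take $n$ as in \eqref{eq:double} and put $r_n=R(T^nx)$. Then $t_{n+1}<2r_n$, and
$r_n\to\infty$ along these $n$. Let $\ell_i$ be the discontinuity nearest to
$T^nx$, and let $\tau_n\in[t_n,t_{n+1}]$ be the time at which the orbit leaves
$B(\sigma_i)$. In $T_\Lambda M/E$ use the basis $(X,\partial_u)$ at $z$ and the
basis $(X,\partial_c)$ at $X_{\tau_n}z$. These bases are uniformly
nondegenerate. Since $T'=1$, \eqref{eq:pass} shows that $DX_{\tau_n}$ is
triangular in them, with diagonal entries $1$ and $\pm|T^nx-\ell_i|^{-1/2}$. By
\eqref{eq:time},
\[
 \frac1{\tau_n}\log|\det DX_{\tau_n}|_{F_z}|\ge\frac{r_n/2-O(1)}{2r_n}
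\]
for all large such $n$. So \eqref{eq:ash} holds with $\lambda=1/4$, and $\Lambda$
is an ASH attractor.

\subsection{Time averages}

The stable manifolds of the singularities have zero volume, and
\eqref{eq:ret} is a skew product over $T$. Hence almost every $z\in U$ reaches
$\Sigma$ at a point whose coordinate $x$ satisfies Lemma~\ref{le:typical}. By
\eqref{eq:time}, the proportion of time that $z$ spends in $B(\rho_0)$ tends to
$1/2$ along one sequence of times and to $0$ along another.

Suppose the time averages of $z$ converged. By item~(1) the limit would give
zero mass to the boundary of $B(\rho_0)$, so this proportion would converge.
Thus the averages diverge. Finally, any orbit whose averages converge to a
measure on $\Lambda$ enters $U$, so no such measure is physical. This proves
item~(2) and Theorem~\ref{thm:A}. \qed

\begin{remark}\label{rem:null}
The set $K$ has zero length. Indeed, $\Leb(T^{-j}A)\le3^j\Leb(A)$ and the
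Borel--Cantelli lemma give $\Delta(T^jx)=O(j)$ for almost every $x$. By
Lemma~\ref{le:deep}, this fails at every regular point of $K$.
\end{remark}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We first check that ASH sets satisfy the hypothesis. Typical points of an ergodic
measure of positive entropy do not converge to singularities. The flow direction
lies in $F$ \cite[Lemma 5.1]{AAS} and has exponent zero. Apply \eqref{eq:ash} to
the plane spanned by $X$ and an Oseledets vector in $F$. It follows that all the
other exponents along $F$ are at least $\lambda$.

Embed $M$ isometrically in $\R^d$ and put $f=X_\tau$. Take $\tau$ so large that
\[
 \|Df^{-1}v\|\ge4\max\{1,\|Df^{-1}|_{F_y}\|\}\,\|v\|\qquad(y\in\Lambda,\ v\in E_y).
\]

\begin{lemma}\label{le:secant}
There is $\delta>0$ such that, for every $\varepsilon>0$, some $r>0$ has the
following property. If $y,y'\in\Gamma_\delta(x)$ and $|y'-y|\le r$, then
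$\dist(y'-y,F_y)\le\varepsilon|y'-y|$.
\end{lemma}

\begin{proof}
Write $y'-y=w^E+w^F+w^\perp$, with components in $E_y$, $F_y$ and
$(T_yM)^\perp$. The last one is $O(|y'-y|^2)$. Let $\delta$ be small, and suppose
that $0<|y'-y|\le2\delta$ and $|w^E|\ge|w^F|$. By the uniform continuity of
$Df^{-1}$, the pair $(f^{-1}y,f^{-1}y')$ satisfies the latter inequality too,
and its $E$-component is at least twice as long. For $y,y'\in\Gamma_\delta(x)$
this could be repeated forever, which is impossible. So all secants of all the
sets $\Gamma_\delta(x)$ satisfy $|w^E|\le|w^F|$.

If the lemma failed, normalized secants of lengths tending to zero would
accumulate on a vector $v\in T_yM\setminus F_y$, with $y\in\Lambda$. Each
$Df^{-n}v$ would also be a limit of secant directions, and so would lie in the
cone $|v^E|\le|v^F|$. This contradicts domination.
\end{proof}

The set $Z=\{(x,y):x\in\Lambda,\ y\in\Gamma_\delta(x)\}$ is compact and
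invariant under $g=f\times f$. Let $\mathcal X$ be the $\sigma$-algebra of the
first coordinate. The conditional variational principle \cite{LW,DS} states that
\[
 \sup_{x\in\Lambda}h_{\rm top}(f,\Gamma_\delta(x))=\sup_m h_m(g\mid\mathcal X),
\]
where $m$ runs over the ergodic $g$-invariant probabilities on $Z$. Fix such an
$m$, with second marginal $\nu$. We must show that $h_m(g\mid\mathcal X)=0$.

Since $h_m(g\mid\mathcal X)\le h_\nu(f)$, we may assume $h_\nu(f)>0$. The average
of $\nu$ along the flow is ergodic, with the same entropy and exponents. The
hypothesis and the subadditive ergodic theorem give
\begin{equation}\label{eq:back}
 \lim_{n\to\infty}\frac1n\int\log\bigl(1+\|Df^{-n}|_{F_y}\|\bigr)\,d\nu(y)=0.
\end{equation}

We now apply Ruelle's counting argument \cite{Ru} inside the fibres. Let $\xi_j$
be the partition of $Z$ according to the dyadic cube of side $2^{-j}$ that
contains $y$. The atom of $\xi_j\vee\mathcal X$ through $(x,y)$ is
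$\{x\}\times(Q\cap\Gamma_\delta(x))$, where $Q$ is that cube. Fix $n$. By
Lemma~\ref{le:secant}, for all large $j$, uniformly in $(x,y)$, the set
$f^{-n}(Q\cap\Gamma_\delta(x))$ lies in a ball of radius
$(1+\|Df^{-n}|_{F_y}\|)\sqrt d\,2^{-j}$. So it meets at most
$C(1+\|Df^{-n}|_{F_y}\|)^d$ cubes, where $C$ depends only on $d$. The $\xi_j$
increase and, together with $\mathcal X$, generate. Hence
\begin{align*}
 n\,h_m(g\mid\mathcal X)&=\lim_{j}h_m(g^{-n},\xi_j\mid\mathcal X)
 \le\limsup_jH_m(g^n\xi_j\mid\xi_j\vee\mathcal X)\\
 &\le\log C+d\int\log\bigl(1+\|Df^{-n}|_{F_y}\|\bigr)\,d\nu(y).
\end{align*}
Dividing by $n$ and using \eqref{eq:back} completes the proof. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We insert a sphere of saddle connections in the suspension of a solenoid. A
mirror symmetry, as in Wilson's plug \cite{Wi}, leaves the base return map
unchanged.

\subsection{The vector field}

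Let $d=k-1\ge2$ and $\T=\R^d/(100\Z)^d$. Put $a_1=(50,0,\dots,0)$ and
$a_2=(0,50,0,\dots,0)$. From $\T\times[-10,10]$, with last coordinate $z$,
remove the open unit balls centred at $(a_1,0)$ and $(a_2,0)$. Identify the two
boundary spheres by translation, and call the resulting manifold $V$.

Near the glued sphere use coordinates $(\omega,h)\in S^d\times(-2,2)$. Here
$(r,\omega)$ are polar coordinates about $(a_i,0)$, and $h=\log r$ for $i=1$,
while $h=-\log r$ for $i=2$. Let $\vartheta\in[0,\pi]$ be the angle between
$\omega$ and $\partial_z$. Define
\[
 Y=\alpha(h)\bigl(\beta(h)\cos\vartheta\,\partial_h-\sin\vartheta\,\partial_\vartheta\bigr).
\]
The smooth function $\alpha$ is even and positive, and the smooth function
$\beta$ is odd and positive for $h>0$. We require $\alpha=1$ and $\beta(h)=h$
on some interval $|h|\le\eta$, and $\alpha=e^{-h}$ and $\beta=1$ for $h\ge1$.
Then $Y=\partial_z$ for $|h|\ge1$, and we extend $Y$ by $\partial_z$ to $V$.

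The zeros of $Y$ are the two poles of the sphere $\{h=0\}$. Both are saddles with
eigenvalues $\pm1$, and the meridians run from the south pole to the north pole.
On each side of the sphere, $\sin\vartheta\,\exp\int dh/\beta$ is a first
integral. It is proportional to $|h|\sin\vartheta$ for $|h|\le\eta$, and to the
distance from the vertical axis for $|h|\ge1$. So an orbit entering at
$(p,-10)$, with $p\ne a_1,a_2$, reaches $z=0$. The reflection $z\mapsto-z$
reverses $Y$, and hence the orbit exits at $(p,10)$.

Put $\delta(p)=\min\{1,\dist(p,\{a_1,a_2\})\}$. In $|h|\le\eta$ we have
$\dot\vartheta=-\sin\vartheta$. For small $\delta(p)$, the orbit enters and leaves
this region with $\sin\vartheta$ proportional to $\delta(p)$. Integrating, we see
that the transit time $R$ satisfies
\begin{equation}\label{eq:R}
 R(p)\le C\bigl(1-\log\delta(p)\bigr),\qquad \|DR(p)\|\le C/\delta(p),
\end{equation}
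and that $R(p)\to\infty$ as $p\to a_i$.

Let $B$ be the closed unit ball of $\mathbb C^d$, with coordinate $s$, and put
$X=(Y,-3s)$ on $V\times B$. Glue the top to the bottom
$\Sigma=\T\times\{-10\}\times B$ by the solenoid embedding
\[
 (p,s)\longmapsto\Bigl(2p,\ \frac{s}{4\sqrt d}+\iota(p)\Bigr),\qquad
 \iota(p)=\frac1{2\sqrt d}\bigl(e^{2\pi ip_1/100},\dots,e^{2\pi ip_d/100}\bigr).
\]
Embed the resulting compact forward invariant region $N$ in a closed manifold of
the same dimension, and extend $X$ smoothly. By Lemma~\ref{le:attr},
$\Lambda=\bigcap_{t\ge0}X_t(N)$ is attracting. It consists of the sphere
$S=\{h=0,\ s=0\}$ and of orbits that meet $\Sigma$.

\subsection{Transitivity and asymptotic expansion}

The return map to $\Sigma$ is
\[
 G(p,s)=\Bigl(2p,\ \frac{e^{-3R(p)}s}{4\sqrt d}+\iota(p)\Bigr).
\]
It extends continuously by $G(a_i,s)=(0,\iota(a_i))$, and these two points lie on
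the unstable separatrices of the north pole. Thus
$\Lambda\cap\Sigma=\bigcap_nG^n(\Sigma)$. Since $G$ contracts the fibres, this
set is a factor of the inverse limit of $p\mapsto2p$. Any of its points whose
first coordinate has a dense orbit in $\T$ therefore has a dense $G$-orbit in
it. Such an orbit avoids $a_1,a_2$ and approaches $a_1$ from all directions. So
the corresponding flow orbit also accumulates on all of $S$, and $\Lambda$ is an
attractor.

Let $E$ be the bundle tangent to the fibres $B$. Its exponents are at most $-3$.
The exponents on $T_\Lambda M/E$ are $\pm1$ at the singularities. They are
nonnegative for all other ergodic measures, since the base return map expands.
By Lemma~\ref{le:dom}, $\Lambda$ is partially hyperbolic with $\dim F=k$.

Let $(p,s)\in\Lambda\cap\Sigma$ not converge to a singularity, and put
$\delta_j=\delta(2^jp)$. Call $j$ a \emph{close visit} if $\delta_j<1$. We have
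$2a_i=0$, and $a_i$ is at distance $50$ from $0$. So any two close visits $j<j'$
satisfy $2^{j'-j}\delta_j\ge1$. Let $n$ be a close visit, and apply this
inequality to consecutive close visits up to $n$. By \eqref{eq:R}, the $n$th
return time $t_n$ satisfies
\[
 t_n(p)\le C_1n,\qquad \|Dt_n(p)\|\le C\sum_{j<n}2^j/\delta_j\le C_12^n,
\]
with $C_1$ independent of $p$ and $n$. If there are only finitely many close
visits, the same bounds hold for all large $n$.

On $T_\Lambda M/E\cong\R^d\oplus\R X$, the map $DX_{t_n}$ is
$(v,t)\mapsto(2^nv,\,t-Dt_n(p)v)$. Its inverse has bounded norm, and sends the
unit ball into the $2^{-n}$-neighbourhood of a line. So $DX_{t_n}$ multiplies the
area of every two-plane by at least a fixed multiple of $2^n$. This gives
\eqref{eq:ash} with $\lambda=(\log2)/C_1$.

\subsection{Failure of expansiveness}

Take distinct points $x,y$ on the equator of $S$, at angular distance $\gamma$.
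Their orbits are distinct meridians, traversed with the same function
$\vartheta(t)$. The speed $\|X(X_tx)\|$ is comparable to $\sin\vartheta(t)$.
Hence
\[
 d(X_tx,X_ty)\le C_2\gamma\sin\vartheta(t)\le C_3\gamma\,\|X(X_tx)\|
 \qquad\text{for all }t\in\R.
\]
Since $\gamma$ is arbitrarily small, the flow on $\Lambda$ is neither kinematic
expansive nor rescaling expansive. \qed

\end{document}
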